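\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\W{\mathbb W}\def\d{\mathrm d}\def\e{\mathrm e}
\def\P{\mathscr P}\def\D{\mathscr D}\def\T{\mathcal T}\def\L{\mathscr L}\def\K{\mathbf K}
\def\Ent{\mathrm{Ent}}\def\ff{\frac}\def\nn{\nabla}\def\LL{\Lambda}
\def\dd{\delta}\def\gg{\gamma}\def\kk{\kappa}\def\aa{\alpha}\def\bb{\beta}
\def\vv{\varepsilon}\def\tg{\tilde\gamma}\def\tm{\tilde\mu}
\allowdisplaybreaks
\title{\bf Entropy-Cost Inequalities for McKean-Vlasov SDEs with Distributional
Interactions: Optimal Range and the Critical Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
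\begin{document}
\maketitle

\begin{abstract}
We determine when the entropy-cost inequality
$\Ent(P_t^*\gg|P_t^*\tg)\le Ct^{-1}\W_2(\gg,\tg)^2$ holds for McKean-Vlasov SDEs with
interactions in the local negative Sobolev space $\tilde W^{-\dd,k}$, $\dd<1$. For
convolution and density dependent drifts it holds in the whole subcritical range. For
general drifts, Lipschitz continuous in the dual norm, we find the exact threshold, which
can be strictly more restrictive. Well-posedness is extended to the critical index, and
is shown to fail beyond this index and for $\dd\ge1$. At the critical index the inequality
fails in general, but holds for odd kernels of Riesz type and initial laws of small Morrey
norm. This covers the planar Navier-Stokes and Keller-Segel equations for all initial
laws with small atoms.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $\P$ for the space of probability measures on $\R^d$ with the weak topology, and
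$\L_X$ for the law of $X$. Given a $d$-dimensional Brownian motion $W$ and a measurable
drift $b$, we study the equation
\begin{equation}\label{E}
\d X_t=b_t(X_t,\L_{X_t})\,\d t+\d W_t .
\end{equation}
The model case is $b_t(x,\mu)=(h_t*\mu)(x)$, where $h_t$ is a singular function or a
distribution. Let $P_t^*\gg$ be the law of $X_t$ when $\L_{X_0}=\gg$, let $\Ent$ be the
relative entropy, and let $\W_q$ be the $L^q$-Wasserstein distance. We ask whether the
entropy-cost (or log-Harnack) inequality
\begin{equation}\label{EC}
\Ent(P_t^*\gg|P_t^*\tg)\le\ff Ct\,\W_2(\gg,\tg)^2,
\end{equation}
known for elliptic diffusions \cite{W10}, holds whenever \eqref{E} is well-posed.

We use the framework of Huang, Ren and Wang \cite{HRW26}. Let $\LL=(1-\Delta)^{1/2}$. For
$\dd\ge0$ and $k\in[1,\infty]$ put
$$\|f\|_{\tilde L^k}=\sup_{z\in\R^d}\|1_{B(z,1)}f\|_{L^k},\qquad
\|f\|_{\tilde W^{-\dd,k}}=\|\LL^{-\dd}f\|_{\tilde L^k},$$
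where $\tilde L^\infty$ carries the supremum norm. The space $\tilde W^{-\dd,k}$ is the
completion of the set $\mathscr B_b$ of bounded measurable functions. For a finite signed
measure $w$ let
$$\|w\|_{\dd,k*}=\sup\big\{|w(f)|:\ f\in\mathscr B_b,\ \|f\|_{\tilde W^{-\dd,k}}\le1\big\},
\qquad \|w\|_{k*}=\|w\|_{0,k*},$$
and let $\P_{\dd,k*}=\{\mu\in\P:\|\mu\|_{\dd,k*}<\infty\}$.

Suppose that $b_t(x,\cdot)$ is Lipschitz continuous in $\|\cdot\|_{\dd,k*}$ with a constant
of order $t^\kk$, and that $\gg\in\P_{\vv,p*}$. Put $\eta=\dd-\vv+\ff dk-\ff dp$.
Well-posedness is stated in \cite[Theorem 2.1]{HRW26} for $\eta<1+2\kk$; see
\cite{CJM,HRZ} for kernels in Besov spaces. The regularity estimates of
\cite[Theorem 2.3]{HRW26} require the stronger conditions
\begin{equation}\label{OLD}
\eta<1\vee\big(\tfrac12+\kk\big),\qquad \dd<1\wedge\big(2-\tfrac dk\big)+(2\kk-\eta)^+ .
\end{equation}
They involve $\W_q$ for $q$ in a restricted interval, and give \eqref{EC} when this interval
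contains some $q\le2$. The earlier paper \cite{HRW25} treats $\dd=0$ and $k>\ff d2$. For a
Riesz kernel of size $|x|^{-\bb}$, both results need $\bb<2$ when $\kk=0$. For density
dependent drifts, \cite{WWY} obtains \eqref{EC} when $d=1$ and $\kk>\ff12$. The papers
\cite{HRW25,WWY} also allow multiplicative noise, which is not considered here.

We remove \eqref{OLD}, identify the exact conditions that replace it, and treat the
critical index. Our classes of initial laws are larger than $\P_{\vv,p*}$. Let $g_t$ be
the density of $W_t$. For $a\in[0,d]$ put $m=k\wedge\ff da$ and
$$N_T(\gg)=\sup_{0<t\le T}t^{\ff12(\ff dm-a)}\|g_t*\gg\|_{m*},\qquad
\P^a=\{\gg\in\P:N_1(\gg)<\infty\}.$$
Then $\P^0=\P$, and $N_T$ is bounded on $\P$ when $a=0$. Moreover,
$\P_{\vv,p*}\subset\P^a$ for $a=\vv+\ff dp\le d$. This follows from \eqref{PE} below if
$a<\ff dk$, and from the Sobolev embedding otherwise (at the endpoints where that embedding
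fails, decrease $a$ by an arbitrarily small amount). From now on,
\begin{equation}\label{IND}
\begin{gathered}
\sigma=\dd+\ff dk,\qquad \eta=\dd+\Big(\ff dk-a\Big)^+,\qquad \aa=\kk+\ff{1-\eta}2,\\
\xi(q)=\dd+\Big(\ff dk-a+\ff aq\Big)^+ .
\end{gathered}
\end{equation}
Note that $\eta=\xi(\infty)\le\xi(q)\le\xi(1)=\sigma$. We call the indexes
\emph{subcritical} if $\aa>0$ and \emph{critical} if $\aa=0$.

\begin{defn}
A weak or strong solution of \eqref{E} on $[0,T]$ with $\L_{X_0}\in\P^a$ is a
\emph{$\mathscr C$-solution} if $\sup_{0<t\le T}t^{\eta/2}\|\L_{X_t}\|_{\dd,k*}<\infty$. A
solution on $[0,\tau)$ is \emph{maximal} if it is a $\mathscr C$-solution up to each $T<\tau$,
and either $\tau=\infty$ or $\|\L_{X_t}\|_{\dd,k*}\to\infty$ as $t\uparrow\tau$. The life
time is denoted by $\tau(\gg)$.
\end{defn}

The results are stated in Section 2, and Section 3 collects linear estimates. Sections 4
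and 5 prove well-posedness and the subcritical estimates. Section 6 treats the critical
case, and Section 7 gives the counterexamples.

\section{Main results}

\subsection{Well-posedness}

The following assumption is that of \cite{HRW26}, except that $K$ may be small.
\begin{enumerate}
\item[{\bf(A)}] For some $\dd,\kk\ge0$, $k\in[1,\infty]$ and increasing
$K:(0,\infty)\to(0,\infty)$,
$$|b_t(x,\mu)|\le K_tt^\kk\|\mu\|_{\dd,k*},\qquad
|b_t(x,\mu)-b_t(x,\nu)|\le K_tt^\kk\|\mu-\nu\|_{\dd,k*}$$
for all $t>0$, $x\in\R^d$ and $\mu,\nu\in\P_{\dd,k*}$.
\end{enumerate}
Let $c_0=c_0(d)\in(0,\ff18]$ be the constant in Lemma \ref{L3}. We call a solution
\emph{small} on $[0,T]$ if $\|b_t(\cdot,\L_{X_t})\|_\infty\le c_0t^{-1/2}$ for $0<t\le T$.

\begin{thm}\label{T1}
Assume {\bf(A)} with $\dd<1$ and $\eta\le1+2\kk$, and let $\gg\in\P^a$. There are constants
$c,C>0$, depending only on $d,\dd,k,a$, such that the following hold.
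\begin{enumerate}
\item[$(1)$] If $T\le1$ and $K_TN_T(\gg)T^\aa\le c$, then \eqref{E} has a unique small weak
$\mathscr C$-solution on $[0,T]$ with initial law $\gg$, and
$\|P_t^*\gg\|_{\dd,k*}\le CN_T(\gg)t^{-\eta/2}$ for $t\le T$.
\item[$(2)$] If $\eta<1+2\kk$, there is a unique maximal weak and strong solution, and
$\tau(\gg)>T$ for every $T$ as in $(1)$. If $\sigma<1$, then $\tau(\gg)=\infty$.
\item[$(3)$] If $\eta=1+2\kk$ and $\gg\in\P_{\vv,p*}$ with $p<\infty$ and $a=\vv+\ff dp$,
there is a unique maximal weak solution. No smallness is required.
\end{enumerate}
\end{thm}

\begin{rem}
Part (2) gives a life time of order $N_1(\gg)^{-1/\aa}$ for large data, whereas the lower
bound in \cite{HRW26} is exponentially small. Two assertions of
\cite[Theorem 2.1]{HRW26} are not recovered, because they are false.

The first is the case $\dd\ge1$; see Theorem \ref{T5}(1). The argument in \cite{HRW26}
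uses multiplication by a merely bounded drift as a bounded operator on negative Sobolev
spaces.

The second is global existence for $\vv=0$, $p=\infty$ and all $\sigma<1+2\kk$. Take $d=2$,
$\kk>0$, $h_t(x)=-t^\kk x/|x|^2$, $\dd=0$ and $k<2$ close to $2$. For $X_0=0$, It\^o's
formula gives $\E|X_t|^2=2t-t^{1+\kk}/(1+\kk)$, so the life time is finite.
\end{rem}

\subsection{Regularity estimates}

In the next two theorems, $\gg,\tg\in\P^a$ and $0<t\le T<\tau(\gg)\wedge\tau(\tg)$. The
constant $C$ depends only on $d$, the indexes, $q$, $T$, $K_T$ and an upper bound for
$k_T(\gg)+k_T(\tg)$, where
$$k_T(\gg)=N_T(\gg)+\sup_{0<t\le T}t^{\eta/2}\|P_t^*\gg\|_{\dd,k*}.$$

\begin{thm}\label{T2}
Assume {\bf(A)} with $\dd<1$, and let $q\in[1,\infty)$ satisfy $\xi(q)<1+2\kk$. Then
\begin{align}
\|P_t^*\gg-P_t^*\tg\|_{\dd,k*}&\le Ct^{-\ff{1+\xi(q)}2}\,\W_q(\gg,\tg),\label{R1}\\
\Ent(P_t^*\gg|P_t^*\tg)&\le\ff Ct\,\W_2(\gg,\tg)^2+Ct^{2\kk-\xi(q)}\,\W_q(\gg,\tg)^2.\label{R2}
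\end{align}
In particular, \eqref{EC} holds if $\xi(2)<1+2\kk$.
\end{thm}

An admissible $q$ exists for all subcritical indexes. If $\dd<1$ and $\sigma<1+2\kk$, we may
take $a=0$. Then \eqref{EC} holds for all $\gg,\tg\in\P$, up to a time and with a constant
that do not depend on them.

The restriction on $q$ disappears when the interaction is local in the following sense.
\begin{enumerate}
\item[{\bf(B)}] {\bf(A)} holds, and there are measurable $H_t\ge0$ with
$\|H_t\|_{\tilde L^k}\le K_tt^\kk$ such that
$$|b_t(x,\mu)-b_t(x,\nu)|\le\big(H_t*|\LL^\dd(\mu-\nu)|\big)(x)$$
whenever $\mu,\nu\in\P_{\dd,k*}$ and $\LL^\dd(\mu-\nu)$ is a function of finite
$\|\cdot\|_{k*}$-norm.
\end{enumerate}
Every convolution drift $h_t*\mu$ with $\|h_t\|_{\tilde W^{-\dd,k}}\le K_tt^\kk$ satisfies
{\bf(B)}, with $H_t=|\LL^{-\dd}h_t|$.

\begin{thm}\label{T3}
Assume {\bf(B)} with $\dd<1$ and $\eta<1+2\kk$. Then \eqref{EC} holds, and \eqref{R1} holds
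for every $q\in[1,\infty)$.
\end{thm}

At the critical index we consider $b_t(x,\mu)=(\K*\mu)(x)$, where
\begin{enumerate}
\item[{\bf(C)}] $\K\in C^1(\R^d\setminus\{0\};\R^d)$ is odd, and
$|\K(x)|+|x|\,\|\nn\K(x)\|\le c_\K|x|^{-\bb}$ for some $c_\K>0$ and $\bb\in[1,d)$.
\end{enumerate}
For $T\in(0,\infty]$ define
$$M_T(\gg)=c_\K\sup_{x\in\R^d,\,R>0}\ff{\gg(B(x,R))}{R^{\bb-1}}
\Big(1\wedge\ff{\sqrt T}R\Big)^{1/2}.$$
Thus $M_\infty$ is the scaling-critical Morrey norm, and $M_T$ is a local version of it.

\begin{thm}\label{T4}
Assume {\bf(C)}. There are $M_*,C>0$, depending only on $d$ and $\bb$, with the following
property. If $T\in(0,\infty]$ and $M:=M_T(\gg)\vee M_T(\tg)\le M_*$, then \eqref{E} has
unique small weak solutions up to time $T$ with initial laws $\gg$ and $\tg$. For all
finite $t\in(0,T]$ they satisfy
$$\W_2(P_t^*\gg,P_t^*\tg)\le(1+CM)\,\W_2(\gg,\tg),\qquad
\Ent(P_t^*\gg|P_t^*\tg)\le\ff Ct\,\W_2(\gg,\tg)^2 .$$
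\end{thm}

\subsection{Optimality}

\begin{thm}\label{T5}
Let $k\in[1,\infty]$ and $\kk\ge0$. In $(2)$--$(4)$ let $\dd<1$.
\begin{enumerate}
\item[$(1)$] Let $\dd\ge1$ and $\gg\in\P$. There is a drift satisfying {\bf(B)} for which
$\limsup_{t\downarrow0}t^n\|\L_{X_t}\|_{\dd,k*}=\infty$ for all $n$. Hence no
$\mathscr C$-solution exists.
\item[$(2)$] Let $\eta\ge1+2\kk$. There are a drift satisfying {\bf(A)} and $\gg\in\P^a$ with
infinitely many strong $\mathscr C$-solutions. If $\eta>1+2\kk$, then $K$ can be
arbitrarily small.
\item[$(3)$] Let $q\in[1,\infty)$ and $\eta<1+2\kk\le\xi(q)$, the last inequality being
strict if $a\ge\ff dk$. There are a drift satisfying {\bf(A)}, a set
$\mathscr S\subset\P^a$ on which $N_1$ is bounded, and $\gg\in\mathscr S$, such that for
all small $t>0$,
$$\sup_{\tg\in\mathscr S\setminus\{\gg\}}
\ff{\|P_t^*\tg-P_t^*\gg\|_{var}}{\W_q(\tg,\gg)}=\infty .$$
\item[$(4)$] Let $a=0$ and $\sigma=1+2\kk$. There are drifts satisfying {\bf(B)}, with
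arbitrarily small $K$, whose small solutions satisfy, for some $c>0$,
$$\Ent(P_t^*\dd_{\ell e_1}|P_t^*\dd_0)\ge\ff{c\,\ell^2}t\Big(\log\ff t{4\ell^2}\Big)^2,
\qquad 0<4\ell^2\le t\le1 .$$
\end{enumerate}
\end{thm}

\begin{rem}
Let $\dd<1$, $a<\ff dk$ and $\eta<1+2\kk$. By Theorem \ref{T2}, Theorem \ref{T5}(3) and
Pinsker's inequality, {\bf(A)} implies \eqref{R1} if and only if $\xi(q)<1+2\kk$, and it
implies \eqref{EC} if and only if $\xi(2)<1+2\kk$. For instance, take $d=3$, $k=\ff32$,
$\dd=\kk=0$ and $1<a<2$. Then \eqref{E} is well-posed, and \eqref{EC} is true under
{\bf(B)} but false in general under {\bf(A)}. Theorem \ref{T5}(4) shows that Theorem
\ref{T3} does not extend to the critical index without further structure, such as {\bf(C)}.
\end{rem}

\begin{exa}[Riesz, Coulomb and Biot-Savart kernels]
Let $|\K(x)|\le c|x|^{-\bb}$ with $0<\bb<d$. Then {\bf(B)} holds with $\dd=\kk=0$ and any
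$k<\ff d\bb$. So \eqref{EC} holds on $\P_{0,p*}$ whenever $\ff dp>\bb-1$. This includes
the Coulomb kernel in every dimension $d\ge2$.

Now assume {\bf(C)}. If $\bb>1$ and $\gg$ has a density in the critical space
$L^{d/(d+1-\bb)}$, then H\"older's inequality gives $M_T(\gg)\to0$ as $T\to0$. So Theorem
\ref{T4} applies for a short time, whatever the size of $c_\K$.

The planar vorticity and Keller-Segel equations have $\bb=1$. In this case
$$M_\infty(\gg)=c_\K,\qquad \lim_{T\to0}M_T(\gg)=c_\K\max_x\gg(\{x\}).$$
If $c_\K\le M_*$, Theorem \ref{T4} holds for all initial laws and all times. For arbitrary
$c_\K$ it holds for a short time for all laws whose atoms are smaller than $M_*/c_\K$.
Theorem \ref{T3}, applied from a positive time with $k=1$ and $a=d$, then extends
\eqref{EC} to compact subintervals of the life span, with a constant depending on the
solutions.

Existence and uniqueness for such data are classical \cite{GMO}, and \cite{GG,BM} prove
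well-posedness with large atoms, with continuous dependence in the norm of measures. The
new assertions are the $\W_2$ and entropy estimates. We do not know whether they persist
for large atoms.
\end{exa}

\begin{exa}[Super singular and density dependent drifts]
Let $h(z)=cz/|z|^{d+1+\theta}$ with $\theta\in[0,1)$, understood as a principal value. By
scaling, $|g_t*h|(x)\le C(\sqrt t+|x|)^{-d-\theta}$. Hence \eqref{SUB} below gives
$h\in\tilde W^{-\dd,1}$ for every $\dd>\theta$, while \cite{HRW26} takes $\dd>2$. For
$h_t=t^\kk h$, Theorem \ref{T3} yields \eqref{EC} whenever $a>d+\theta-1-2\kk$. In
particular $\kk=0$ is allowed.

Next let the drift be $F_t(x,\rho_\mu(x))$, where $\rho_\mu$ is the density of $\mu$,
$|F_t(x,0)|\le Ct^\kk$, and $F_t(x,\cdot)$ is $Ct^\kk$-Lipschitz. Then {\bf(B)} holds for
$k=1$ and any $\dd\in(0,1)$, with $H_t$ a multiple of the kernel of $\LL^{-\dd}$. So
\eqref{EC} holds whenever $a>d-1-2\kk$. For $\kk>\ff{d-1}2$ all initial laws are allowed.
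\end{exa}

\section{Some preparations}

In Sections 3--6 we assume $\dd<1$, and we identify measures with their densities. The
following facts are immediate from the definitions:
\begin{equation}\label{NORM}
\begin{gathered}
|w|\le w'\ \Rightarrow\ \|w\|_{k*}\le\|w'\|_{k*},\qquad
\|\varrho*w\|_{k*}\le\|\varrho\|_{var}\|w\|_{k*},\\
\|w\|_{k*}\le\|w\|_{\dd,k*}\le\|\LL^\dd w\|_{k*},
\end{gathered}
\end{equation}
the last one whenever $\LL^\dd w\in L^1$. We also use the standard formulas
\begin{gather}
\|g_t*f\|_{\tilde L^p}\le Ct^{-\ff12(\ff dk-\ff dp)^+}\|f\|_{\tilde L^k},\qquad t\le T,
\label{HEAT}\\
\LL^{-\vv}f=\ff1{\Gamma(\vv/2)}\int_0^\infty u^{\ff\vv2-1}\e^{-u}\,g_{2u}*f\,\d u,
\qquad \vv>0.\label{SUB}
\end{gather}
Combining them and using duality, we get for $a=\vv+\ff dp<\ff dk$
\begin{equation}\label{PE}
\|g_t*w\|_{k*}\le Ct^{-\ff12(\ff dk-a)}\|w\|_{\vv,p*},\qquad t\le T.
\end{equation}

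\begin{lem}\label{L1}
For $\gg\in\P^a$, $q\in[1,\infty]$, $\phi\in L^q(\gg)$ and $t\le T$,
$$\|g_t*(\phi\gg)\|_{k*}\le Ct^{-\ff{\xi(q)-\dd}2}N_T(\gg)^{1-\ff1q}\|\phi\|_{L^q(\gg)}.$$
\end{lem}

\begin{proof}
For $q=1$ use \eqref{HEAT} with $p=\infty$. Otherwise let $q'$ be the conjugate exponent.
For $f\ge0$, the inequalities of H\"older and Jensen give
\begin{align*}
\gg(|\phi|\,g_t*f)&\le\|\phi\|_{L^q(\gg)}
\big[(g_{t/2}*\gg)\big((g_{t/2}*f)^{q'}\big)\big]^{1/q'}\\
&\le\|\phi\|_{L^q(\gg)}\|g_{t/2}*\gg\|_{m*}^{1/q'}\|g_{t/2}*f\|_{\tilde L^{mq'}}.
\end{align*}
Now apply \eqref{HEAT}. Both for $m=k$ and for $m=\ff da$ we have
$\ff1{q'}(\ff dm-a)+(\ff dk-\ff d{mq'})^+=\xi(q)-\dd$.
\end{proof}

Let $\mathsf B$ denote the Beta function.

\begin{lem}\label{L2}
Let $\theta_1,\theta_2<1$ and $\aa>0$. If a bounded measurable $\psi\ge0$ satisfies
$$\psi(t)\le A+L(t/T)^\aa\int_0^1(1-v)^{-\theta_1}v^{-\theta_2}\psi(tv)\,\d v,
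\qquad 0<t\le T,$$
then $\psi\le C(\theta_1,\theta_2,\aa,L)A$.
\end{lem}

\begin{proof}
Iteration gives
$\psi\le A\sum_{n\ge0}L^n\prod_{0\le j<n}\mathsf B(1-\theta_1,1-\theta_2+j\aa)$. The series
converges and the remainder vanishes, because $\mathsf B(x,y)\to0$ as $y\to\infty$.
\end{proof}

We turn to the linear equation
\begin{equation}\label{LIN}
\d X_t=b_t(X_t)\,\d t+\d W_t,\qquad t\in[0,T].
\end{equation}
Let $\D(T,\aa,L)$ be the set of measurable drifts with $|b_t(x)|\le L(t/T)^\aa t^{-1/2}$.
In the rest of this section, constants depend on $d,\dd,\aa,L$. They depend on an upper
bound for $T$ \emph{only if $\dd>0$}. This will matter in Section 6.

Put $G_t=g_{5t/4}$. Then $G_s*G_t=G_{s+t}$ and $|\nn^ig_t|\le c_1t^{-i/2}G_t$ for $i=0,1$,
where $c_1=c_1(d)$. Let $\varrho_t^i=(5/2)^{d/2}|\LL^\dd\nn^ig_{t/2}|$. Writing
$g_t=g_{t/2}*g_{t/2}$ and using the moment inequality
$\|\LL^\dd f\|_{L^1}\le C\|f\|_{L^1}^{1-\dd/2}\|\LL^2f\|_{L^1}^{\dd/2}$, we obtain
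$$|\LL^\dd\nn^ig_t|\le\varrho_t^i*G_t,\qquad
\|\varrho_t^i\|_{L^1}\le Ct^{-\ff{i+\dd}2},\qquad i=0,1.$$
Consequently, if $F_r$ are vector measures with $|F_r|\le\psi(r)\,G_r*\gg$, then
$w_t=\int_0^t\nn g_{t-r}*F_r\,\d r$ satisfies
\begin{equation}\label{KEY}
\begin{split}
|w_t|&\le c_1\Big(\int_0^t\ff{\psi(r)}{\sqrt{t-r}}\,\d r\Big)G_t*\gg,\\
|\LL^\dd w_t|&\le\Big(\int_0^t\psi(r)\varrho^1_{t-r}\,\d r\Big)*G_t*\gg .
\end{split}
\end{equation}
By It\^o's formula, the marginals of any weak solution of \eqref{LIN} with initial law
$\gg$ solve
\begin{equation}\label{MILD}
\mu_t=g_t*\gg+(\T_b\mu)_t,\qquad (\T_bw)_t:=-\int_0^t\nn g_{t-r}*(b_rw_r)\,\d r .
\end{equation}

\begin{lem}\label{L3}
There is $c_0=c_0(d)\in(0,\ff18]$ such that \eqref{LIN} is weakly well-posed for every
$b\in\D(T,0,c_0)$ and every initial law $\gg$. Let $\mu,\tm$ be the marginals for
$b,\tilde b\in\D(T,0,c_0)$ with the same initial law $\gg$, and put
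$\Delta_\zeta=\sup_{r\le T}r^{\ff12+\zeta}\|b_r-\tilde b_r\|_\infty$. Then, for
$\zeta\in\{0,\ff14\}$,
\begin{gather}
\mu_t\le CG_t*\gg,\qquad |\mu_t-\tm_t|\le C\Delta_\zeta t^{-\zeta}G_t*\gg,\label{S1}\\
\|\mu_t\|_{\dd,k*}\le Ct^{-\ff\dd2}\|g_t*\gg\|_{k*},\qquad
\|\mu_t-\tm_t\|_{\dd,k*}\le C\Delta_0t^{-\ff\dd2}\|g_t*\gg\|_{k*}.\label{S2}
\end{gather}
\end{lem}

\begin{proof}
Choose $c_0$ with $c_0c_1\mathsf B(\ff12,\ff14)\le\ff12$. By \eqref{KEY}, $\T_b$ has norm at
most $\ff12$ with respect to
$[w]_\zeta=\inf\{A:|w_t|\le At^{-\zeta}G_t*\gg\text{ for all }t\le T\}$. The same is true
with respect to $\sup_t\|w_t\|_{var}$. So \eqref{MILD} has a unique solution bounded in
variation, and $[\mu]_0\le2c_1$. The difference $w=\mu-\tm$ solves
\begin{equation}\label{DIFF}
w=\T_bw+\T_{b-\tilde b}\,\tm,
\end{equation}
which gives \eqref{S1}. Inserting \eqref{S1} into \eqref{MILD} and \eqref{DIFF}, and using
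\eqref{KEY} and \eqref{NORM}, we get \eqref{S2}.

The drift is bounded on $[s,T]$ for $s>0$. So the law of a solution on $[s,T]$ is
determined by $\mu_s$, and weak uniqueness follows. For existence, solve \eqref{LIN} with
the bounded drifts $b_t1_{\{t>1/n\}}$. The laws are tight, since
$\int_0^T\|b_t\|_\infty\d t<\infty$. By \eqref{S1} with $\zeta=\ff14$, their marginals
converge in variation. Hence their restrictions to each $[s,T]$ converge in variation to
the law of a solution on $[s,T]$. Any limit point therefore solves \eqref{LIN}.
\end{proof}

If $\int_s^t\|b_r\|_\infty^2\d r<\infty$, Girsanov's theorem provides weak well-posedness
on $[s,t]$ and a positive transition density $p^b_{s,t}(x,y)$. The next lemma is a version
of the classical parametrix estimates.

\begin{lem}\label{L4}
Let $\aa>0$ and $b\in\D(T,\aa,L)$. Then $p^b_{s,t}(x,y)$ is $C^1$ in $x$. There are even
functions $\varrho_t\ge0$ with $\|\varrho_t\|_{L^1}\le Ct^{-\dd/2}$ such that, for $i=0,1$
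and $0\le s<t\le T$,
\begin{align}
|\nn_x^ip^b_{s,t}(x,y)|&\le C(t-s)^{-\ff i2}G_{t-s}(y-x),\label{H1}\\
|\LL_y^\dd\nn_x^ip^b_{s,t}(x,y)|&\le(t-s)^{-\ff i2}(\varrho_{t-s}*G_{t-s})(y-x).\label{H2}
\end{align}
If $\nu,\tm$ are the marginals for $b,\tilde b\in\D(T,\aa,L)$ with a common initial law, then
\begin{equation}\label{DUH}
\nu_t(y)-\tm_t(y)=\int_0^t\!\!\int_{\R^d}
\big\langle(b_r-\tilde b_r)(z),\nn_zp^b_{r,t}(z,y)\big\rangle\,\tm_r(\d z)\,\d r .
\end{equation}
\end{lem}

\begin{proof}
We may assume $\aa\le\ff12$. Then $b_{s+\cdot}\in\D(T,\aa,L)$ after extension by zero, so it
suffices to take $s=0$. Let $p^{(0)}_t=g_t(\cdot-x)$ and $p^{(n+1)}=\T_bp^{(n)}$. By
induction and \eqref{KEY}, $p_t^{(n)}$ is $C^1$ in $x$ and
$$|\nn_x^ip_t^{(n)}|\le c_1(c_1L)^n\prod_{j=1}^n
\mathsf B\Big(\ff12,\,j\aa+\ff{1-i}2\Big)\,(t/T)^{n\aa}\,t^{-\ff i2}G_t(\cdot-x).$$
These bounds are summable in $n$. In the same way $\T_b^nw\to0$ for every $w$ bounded in
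variation. Thus $p^b_{0,t}(x,\cdot)=\sum_np_t^{(n)}$ by \eqref{MILD}, and \eqref{H1}
follows. Applying the second bound in \eqref{KEY} to
$\nn_x^ip^b=\nn_x^ip^{(0)}+\T_b\nn_x^ip^b$ gives \eqref{H2} with
$$\varrho_t=C\sum_{i=0,1}t^{\ff i2}\Big(\varrho_t^i+
\int_0^t(r/T)^\aa r^{-\ff{1+i}2}\varrho^1_{t-r}\,\d r\Big).$$
Finally, \eqref{DIFF} gives $\nu-\tm=\sum_n\T_b^n\T_{b-\tilde b}\,\tm$. By Fubini's theorem,
the $n$-th term is the right side of \eqref{DUH} with $p^b$ replaced by the $n$-th term of
its series.
\end{proof}

\begin{lem}\label{L5}
If $I:=\int_s^t\|b_r\|_\infty^2\d r<\infty$, then for some $C=C(d)$,
$$\int_{\R^d}\ff{G_{t-s}(z-x)^2}{p^b_{s,t}(y,z)}\,\d z
\le C\exp\Big[\ff32I+\ff{C|x-y|^2}{t-s}\Big].$$
\end{lem}

\begin{proof}
Let $s=0$, and let $R$ be the Girsanov density for the drift $b$ along $y+W$. Then
$\E R^{-2}\le\e^{3I}$ and $p^b_{0,t}(y,y+W_t)=g_t(W_t)\,\E[R|W_t]$. By the inequalities of
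Jensen and Schwarz, the integral is at most
$$\E\Big[\ff{G_t(y-x+W_t)^2}{g_t(W_t)^2}R^{-1}\Big]\le
\e^{\ff32I}\Big(\int_{\R^d}\ff{G_t(y-x+z)^4}{g_t(z)^3}\,\d z\Big)^{1/2}.$$
The last Gaussian integral is at most $C\e^{C|x-y|^2/t}$, because $4\cdot\ff45>3$.
\end{proof}

In the next lemma the difference of the drifts is measured against a marginal law rather
than in the supremum norm. The entropy is split through an intermediate law as in the
bi-coupling method of Ren and Wang \cite{RW}.

\begin{lem}\label{L6}
Let $\aa>0$, $b,\tilde b\in\D(T,\aa,L)$ and $D=b-\tilde b$. Let $\mu,\tm$ be the marginals
with initial laws $\gg,\tg$. Then
\begin{equation}\label{ENT}
\Ent(\mu_t|\tm_t)\le\ff Ct\,\W_2(\gg,\tg)^2+
C\Big(\int_0^t\ff{\|D_r\|_{L^2(\tm_r)}}{\sqrt{t-r}}\,\d r\Big)^2 .
\end{equation}
If $\W_q(\gg,\tg)<\infty$, there is $\phi\ge0$ with
$\|\phi\|_{L^q(\gg+\tg)}\le2\W_q(\gg,\tg)$ such that
\begin{equation}\label{PW}
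\begin{split}
|\LL^\dd(\mu_t-\tm_t)|\le{}&Ct^{-\ff12}\varrho_t*G_{2t}*\big(\phi(\gg+\tg)\big)\\
&+\int_0^t(t-r)^{-\ff12}\varrho_{t-r}*G_{t-r}*(|D_r|\tm_r)\,\d r .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $\nu$ be the marginals for the drift $b$ and the initial law $\tg$, and write
$p^x=p^b_{0,t}(x,\cdot)$. Let $\chi^2(\mu|\nu)=\int(\mu-\nu)^2/\nu$. The variational formula
for the entropy gives
$$\Ent(\mu_t|\tm_t)=\Ent(\mu_t|\nu_t)+\mu_t\Big(\log\ff{\nu_t}{\tm_t}\Big)
\le2\Ent(\mu_t|\nu_t)+\log\big(1+\chi^2(\nu_t|\tm_t)\big).$$

Put $u=|x-y|^2/t$. Integrating \eqref{H1} along the segment from $y$ to $x$ and using Lemma
\ref{L5}, we get $\chi^2(p^x|p^y)\le Cu\e^{Cu}$. Hence
$\Ent(p^x|p^y)\le\log(1+Cu\e^{Cu})\le2Cu$. Joint convexity of the entropy yields
$\Ent(\mu_t|\nu_t)\le Ct^{-1}\W_2(\gg,\tg)^2$.

Let $I_r(y)$ be the inner integral in \eqref{DUH}. Since
$\tm_t=\int p^{\tilde b}_{r,t}(z,\cdot)\,\tm_r(\d z)$, Schwarz's inequality, \eqref{H1} and
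Lemma \ref{L5} give
$$\int\ff{I_r(y)^2}{\tm_t(y)}\,\d y\le
\iint|D_r(z)|^2\,\ff{|\nn_zp^b_{r,t}(z,y)|^2}{p^{\tilde b}_{r,t}(z,y)}\,\d y\,\tm_r(\d z)
\le\ff{C\|D_r\|^2_{L^2(\tm_r)}}{t-r}.$$
Minkowski's inequality now bounds $\chi^2(\nu_t|\tm_t)$, and \eqref{ENT} follows.

For \eqref{PW}, apply \eqref{H2} with $i=1$ if $|x-y|\le\sqrt t$, and with $i=0$ otherwise.
Since $G_t(z+e)\le CG_{2t}(z)$ for $|e|\le\sqrt t$, in both cases
$$|\LL^\dd(p^x-p^y)|\le Ct^{-\ff12}|x-y|\,\varrho_t*G_{2t}*(\dd_x+\dd_y).$$
Integrate this against a $\W_q$-optimal coupling $\pi$, and define $\phi$ by
$\phi(\gg+\tg)=\int|x-y|(\dd_x+\dd_y)\,\pi(\d x,\d y)$. The bound on $\phi$ is Jensen's
inequality. This estimates $\LL^\dd(\mu_t-\nu_t)$, and \eqref{DUH} with \eqref{H2} estimates
$\LL^\dd(\nu_t-\tm_t)$.
\end{proof}

\section{Proof of the existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{T1}]
We use Kato's small data scheme \cite{K}, applied to the drift.

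(a) The set $\D(T,0,c_0)$ is complete in the metric $\Delta_0$. For $f\in\D(T,0,c_0)$ let
$\mu^f$ be the marginals of \eqref{LIN} with drift $f$ and initial law $\gg$, and put
$(\Psi f)_t=b_t(\cdot,\mu_t^f)$. By \eqref{S2} and Lemma \ref{L1} with $q=\infty$, we have
$\|\mu_t^f\|_{\dd,k*}\le CN_T(\gg)t^{-\eta/2}$. Together with {\bf(A)} and the second bound
in \eqref{S2}, this gives
$$\sqrt t\,\|(\Psi f)_t\|_\infty\le CK_TN_T(\gg)t^\aa,\qquad
\Delta_0(\Psi f,\Psi\tilde f)\le CK_TN_T(\gg)T^\aa\Delta_0(f,\tilde f).$$
For small $c$, the map $\Psi$ is a contraction of $\D(T,0,c_0)$. Its fixed points
correspond to the small weak solutions, so (1) holds.

(b) Let $\aa>0$. The condition in (1) holds for small $T$. The drift of any
$\mathscr C$-solution is $O(t^{\aa-1/2})$, so every such solution is small near $t=0$.
Hence there is a unique weak $\mathscr C$-solution for a short time.

Restart the equation at a time $t_0>0$. On a time interval of length one, the shifted
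drift satisfies {\bf(A)} with $\kk=0$. Moreover, $\mu_{t_0}\in\P^{d/k}$ with
$N_1(\mu_{t_0})\le\|\mu_{t_0}\|_{k*}$. These indexes have $\eta=\dd<1$. So the restarted
equation is uniquely solvable for a time that depends only on upper bounds for $t_0$ and
$\|\mu_{t_0}\|_{k*}$. Thus uniqueness propagates, and a solution on $[0,\tau)$ extends
beyond $\tau<\infty$ unless $\|\mu_t\|_{k*}\to\infty$ as $t\uparrow\tau$. This gives the
unique maximal weak solution and the bound on its life time. If $\sigma<1$, we can
restart with $a=\kk=0$. The time step then does not depend on $\mu_{t_0}$, so
$\tau(\gg)=\infty$.

Finally, $\int_0^T\|b_t(\cdot,\mu_t)\|_\infty^q\,\d t<\infty$ for some $q>2$. For such
drifts \eqref{LIN} has a pathwise unique strong solution \cite[Theorem 1.1]{XXZZ}. This
proves (2).

(c) In the setting of (3) we have $a<\ff dk$, hence $1<p<\infty$. By duality, $\LL^\vv\gg$
is a function whose $L^{p/(p-1)}$-norms on the unit lattice cubes are summable. Therefore
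$\|\gg-g_u*\gg\|_{\vv,p*}\to0$ as $u\to0$. By \eqref{PE},
$$N_T(\gg)\le C\|\gg-g_u*\gg\|_{\vv,p*}+T^{\ff12(\ff dk-a)}\|g_u*\gg\|_{k*}.$$
So $N_T(\gg)\to0$ as $T\to0$, and (1) applies.

It remains to show that every $\mathscr C$-solution is small near $t=0$. Its drift is
bounded by $Lt^{-1/2}$ for some $L$. Hence $X_{t/2}=X_0+W_{t/2}+e$ with $|e|\le2L\sqrt t$,
and $G_{t/2}*\mu_{t/2}\le C_LG_t*g_{t/2}*\gg$. On $[t/2,t]$ the shifted drift belongs to
$\D(\ff t2,\ff12,L)$. By \eqref{H2} and \eqref{NORM},
$$\|\mu_t\|_{\dd,k*}\le C_Lt^{-\ff\dd2}\|G_{t/2}*\mu_{t/2}\|_{k*}
\le C_LN_t(\gg)t^{-\ff\eta2}.$$
Thus $\sqrt t\,\|b_t(\cdot,\mu_t)\|_\infty\to0$ as $t\to0$. The solution is continued as in
(b).
\end{proof}

\section{Proof of regularity estimates}

Put $\mu_t=P_t^*\gg$, $\tm_t=P_t^*\tg$ and $D_t=b_t(\cdot,\mu_t)-b_t(\cdot,\tm_t)$. We
abbreviate $\xi=\xi(q)$ and $\W_q=\W_q(\gg,\tg)$. By {\bf(A)}, both frozen drifts belong
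to $\D(T,\aa,L)$ with $L=K_TT^\aa(k_T(\gg)+k_T(\tg))$. The function
$$\psi(t)=t^{\ff{1+\xi}2}\|\mu_t-\tm_t\|_{\dd,k*}$$
is bounded on $(0,T]$, because $\xi\ge\eta$.

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $\W_q<\infty$. By \eqref{PW}, \eqref{NORM} and Lemma \ref{L1},
\begin{equation}\label{V1}
\psi(t)\le C\W_q+Ct^{\ff{1+\xi}2}\int_0^t(t-r)^{-\ff{1+\dd}2}
\big\|G_{t-r}*(|D_r|\tm_r)\big\|_{k*}\,\d r .
\end{equation}
Since $\tm_r\le CG_r*\tg$ by \eqref{H1}, assumption {\bf(A)} and Lemma \ref{L1} give
\begin{equation}\label{V2}
\big\|G_{t-r}*(|D_r|\tm_r)\big\|_{k*}\le C\|D_r\|_\infty\|G_t*\tg\|_{k*}
\le Ct^{-\ff{\eta-\dd}2}r^{\kk-\ff{1+\xi}2}\psi(r).
\end{equation}
Therefore
$$\psi(t)\le C\W_q+Ct^\aa\int_0^1(1-v)^{-\ff{1+\dd}2}v^{\kk-\ff{1+\xi}2}\psi(tv)\,\d v .$$
The condition $\xi<1+2\kk$ means exactly that $\ff{1+\xi}2-\kk<1$. So Lemma \ref{L2} gives
\eqref{R1}. Then $\|D_r\|_\infty\le Cr^{\kk-\ff{1+\xi}2}\W_q$, and \eqref{ENT} gives
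\eqref{R2}.
\end{proof}

Under {\bf(B)}, the drift difference is large only near the mass that has been moved. We
therefore estimate it in $L^q(\tm_t)$, in the spirit of Loeper's argument \cite{L}; see
also \cite{CLM}. Write $\check H(x)=H(-x)$.

\begin{prp}\label{P}
In the setting of Lemma \ref{L6}, suppose that there are $H_t\ge0$ such that, for $t\le T$,
$$|D_t|\le H_t*|\LL^\dd(\mu_t-\tm_t)|,\qquad
\big\|(H_t+\check H_t)*G_t*(\gg+\tg)\big\|_\infty\le L(t/T)^\aa t^{-\ff{1-\dd}2}.$$
Then, for $q\in[1,\infty)$ and $t\le T$,
$$\|D_t\|_{L^q(\tm_t)}\le\ff Ct(t/T)^\aa\,\W_q,\qquad
\Ent(\mu_t|\tm_t)\le\ff Ct\,\W_2^2 .$$
The constant depends only on $d,\dd,\aa,L$ and, if $\dd>0$, on an upper bound for $T$.
\end{prp}

\begin{proof}
Let $S=H_t*\varrho_{t-r}*G_{t-r}$. Since $\tm_r\le CG_r*\tg$ and $\tm_t\le CG_t*\tg$,
$$\|S*\tm_r\|_\infty+\|\check S*\tm_t\|_\infty
\le C(t-r)^{-\ff\dd2}(t/T)^\aa t^{-\ff{1-\dd}2}.$$
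By Schur's test, the right side bounds the norm of $f\mapsto S*(f\tm_r)$ from
$L^q(\tm_r)$ to $L^q(\tm_t)$. In the same way,
$f\mapsto H_t*\varrho_t*G_{2t}*(f(\gg+\tg))$ maps $L^q(\gg+\tg)$ to $L^q(\tm_t)$ with norm
at most $C(t/T)^\aa t^{-1/2}$.

Now convolve \eqref{PW} with $H_t$. The function
$\psi_1(t)=t(t/T)^{-\aa}\|D_t\|_{L^q(\tm_t)}$ is bounded by $2L\sqrt T$, and it satisfies
$$\psi_1(t)\le C\W_q+C(t/T)^\aa\int_0^1(1-v)^{-\ff{1+\dd}2}v^{\aa-1}\psi_1(tv)\,\d v .$$
Lemma \ref{L2} gives the first assertion. Taking $q=2$ and using \eqref{ENT} gives the
second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By {\bf(B)} and Lemma \ref{L1},
$$\big\|(H_t+\check H_t)*G_t*(\gg+\tg)\big\|_\infty\le Ct^{\kk-\ff{\eta-\dd}2}
=Ct^{\aa-\ff{1-\dd}2}.$$
Also $\|\LL^\dd(\mu_t-\tm_t)\|_{k*}<\infty$ by \eqref{H2}. So Proposition \ref{P} applies
and proves \eqref{EC}.

For \eqref{R1}, split the integral in \eqref{V1} at $t/2$. Let $r\le t/2$. Since
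$N_T(\tm_r)\le CN_T(\tg)$, Lemma \ref{L1} and Proposition \ref{P} give
$$\big\|G_{t-r}*(|D_r|\tm_r)\big\|_{k*}\le Ct^{-\ff{\xi-\dd}2}r^{\aa-1}\W_q .$$
For $r>t/2$ use \eqref{V2}. We obtain
$$\psi(t)\le C\W_q+Ct^\aa\int_{1/2}^1(1-v)^{-\ff{1+\dd}2}\psi(tv)\,\d v,$$
and Lemma \ref{L2} applies with no restriction on $\xi$.
\end{proof}

\section{Proof of the critical estimates}

For $\aa=0$ the Volterra inequalities of Section 5 diverge logarithmically. Instead, we
differentiate along a Wasserstein geodesic, as in the Eulerian calculus of \cite{OW}.
Since $\K$ is odd, the energy identity of the adjoint equation contains only increments
of its solution. We control these, scale by scale, by the quadratic variation of a
martingale.

\begin{proof}[Proof of Theorem \ref{T4}]
Since $M_T$ increases with $T$, we may assume $t=T<\infty$. We may also assume
$\W_2(\gg,\tg)<\infty$ when proving the estimates. All constants depend only on $d$ and
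$\bb$, and $M_*\le1$ is decreased finitely many times. Sums over $R$ run over
$\{2^j:j\in\mathbb Z\}$.

(a) \emph{Existence and uniqueness.} For $r\le T$ put
$$\omega(r,R)=\begin{cases}R^{-2}(R/\sqrt r)^{d-\bb},&R\le\sqrt r,\\
R^{-2}(1\vee R/\sqrt T)^{1/2},&R>\sqrt r.\end{cases}$$
If $0\le\nu\le CG_r*\gg$, then
\begin{equation}\label{M1}
c_\K\sup_x\nu(B(x,R))\le CMR^{\bb+1}(1\wedge R/\sqrt r)\,\omega(r,R).
\end{equation}
For $R>\sqrt r$ this holds because convolution with $G_r$ does not increase the maximal
mass of a ball. For $R\le\sqrt r$ it follows from
$\|G_r*\gg\|_\infty\le Cr^{-d/2}\sup_x\gg(B(x,\sqrt r))$. Summing over dyadic shells, we
get, for $\rho\in(0,\infty]$,
\begin{equation}\label{M2}
c_\K\sup_x\int_{|x-y|\le\rho}\ff{\nu(\d y)}{|x-y|^\bb}
\le CMr^{-\ff12}(1\wedge\rho/\sqrt r)^{d-\bb}.
\end{equation}
By \eqref{S1} and \eqref{M2}, the map $f\mapsto\K*\mu^f$ is a contraction of $\D(T,0,c_0)$
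in the metric $\Delta_0$. This gives the unique small solution $\mu$, and
$\mu_r\le CG_r*\gg$.

(b) \emph{Regularization.} Let $\K_n(x)=\K(x)\chi(n|x|)$, where $\chi$ is smooth,
$0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Then $\K_n\in C_b^1$, and
it satisfies {\bf(C)} with constant $Cc_\K$. So the unique solution $\mu^n$ for $\K_n$ is
the small solution from (a). Write
$$\K*\mu-\K_n*\mu^n=(\K-\K_n)*\mu+\K_n*(\mu-\mu^n).$$
By \eqref{S1} and \eqref{M2}, the distance $\Delta_{1/4}$ between these two drifts satisfies
$$\Delta_{1/4}\le CM\sup_{r\le T}r^{\ff14}\Big(1\wedge\ff2{n\sqrt r}\Big)^{d-\bb}
+CM\Delta_{1/4}.$$
Hence $\Delta_{1/4}\to0$, and $\mu^n_T\to\mu_T$ in variation. Since $\W_2$ is lower
semicontinuous, it suffices to prove the $\W_2$ estimate for $\K_n$, uniformly in $n$.

(c) \emph{Linearization.} Let $(Y,\tilde Y)$ be a $\W_2$-optimal coupling of $\gg$ and $\tg$,
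independent of $W$. Let $\gg^\theta$ be the law of $(1-\theta)Y+\theta\tilde Y$, for
$\theta\in[0,1]$. The coupling is concentrated on a monotone set
\cite[Theorem 5.10]{V}. For $\theta\le\ff12$ and two points $(y,\tilde y),(y',\tilde y')$ of
this set, we therefore have
$$|y-y'|\le2\,|(1-\theta)(y-y')+\theta(\tilde y-\tilde y')|.$$
So $\sup_x\gg^\theta(B(x,R))\le\sup_x\gg(B(x,4R))$. The case $\theta\ge\ff12$ is symmetric.
Thus $M_T(\gg^\theta)\le CM$, and (a) applies to $\gg^\theta$.

Let $X^\theta$ solve \eqref{E} for $\K_n$ with $X_0^\theta=(1-\theta)Y+\theta\tilde Y$. Since
$\K_n\in C_b^1$, Gronwall's lemma and dominated convergence show that $X_r^\theta$ is
differentiable in $\theta$ in $L^2$. Dropping the index $\theta$, the derivative $J$ solves
$$\dot J_r=\E'\big[A_r(J_r-J_r')\big],\qquad A_r=\nn\K_n(X_r-X_r'),\qquad J_0=\tilde Y-Y.$$
Here primes denote an independent copy, and $\E'$ integrates over that copy. We claim
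that, for every bounded measurable vector field $v_T$,
\begin{equation}\label{CLAIM}
\E\langle v_T(X_T),J_T\rangle\le(1+CM)\big(\E|v_T(X_T)|^2\big)^{1/2}\,\W_2(\gg,\tg).
\end{equation}
Suppose this holds. The curve $\theta\mapsto\L_{X_T^\theta}$ solves the continuity equation
with velocity $\E[J_T|X_T=\cdot\,]$. By \eqref{CLAIM}, this velocity has $L^2$-norm at most
$(1+CM)\W_2(\gg,\tg)$. The superposition principle \cite[Theorem 8.2.1]{AGS} then gives a
coupling of the two endpoints with this $L^2$-cost, which is the desired estimate.

(d) \emph{The adjoint equation.} From now on $\mu_r=\L_{X_r}$. Let $\E_{r,x}$ and $p_{r,u}$
refer to the linear equation with drift $\K_n*\mu$. Since $\nn\K_n$ is bounded, Picard
iteration gives a bounded solution of
\begin{gather*}
v_r(x)=\E_{r,x}\Big[v_T(X_T)+\int_r^TF_s(X_s)\,\d s\Big],\\
F_s(x)=\int\nn\K_n(x-y)^*\big(v_s(x)-v_s(y)\big)\mu_s(\d y).
\end{gather*}
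Put $V_r=v_r(X_r)$. Then $Z_r=V_r+\int_0^rF_s(X_s)\d s$ is a bounded martingale. Let
$\mathcal E$ be the measure on $(0,T]$ defined by $\mathcal E((r,u])=\E|Z_u-Z_r|^2$.

Since $\K_n$ is odd, $A_r$ is unchanged when the two copies are exchanged. Therefore
\begin{gather*}
\E\langle V_r,\dot J_r\rangle=\E\langle A_r^*(V_r-V_r'),J_r\rangle
=\E\langle F_r(X_r),J_r\rangle,\\
2\E\langle V_r,F_r(X_r)\rangle=\E\langle V_r-V_r',A_r^*(V_r-V_r')\rangle .
\end{gather*}
The first identity shows that $\E\langle V_r,J_r\rangle$ is constant in $r$. So
\eqref{CLAIM} follows once we prove
\begin{equation}\label{GOAL}
\E|V_0|^2\le(1+CM)\,\E|V_T|^2 .
\end{equation}
Define
$$Q_r=c_\K\iint_{|x-y|\ge1/n}\ff{|v_r(x)-v_r(y)|^2}{|x-y|^{\bb+1}}
\Big(1\vee\ff{\sqrt r}{|x-y|}\Big)\mu_r(\d x)\mu_r(\d y).$$
This is bounded in $r$ for fixed $n$. The second identity and It\^o's formula give
\begin{equation}\label{EN}
\E|V_r|^2+\mathcal E((r,T])\le\E|V_T|^2+C\int_0^TQ_s\,\d s,\qquad r\in[0,T].
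\end{equation}
Moreover, Schwarz's inequality and \eqref{M2} give
\begin{equation}\label{FF}
\E|F_r(X_r)|^2\le CQ_r\,\sup_x\ff{c_\K}{\sqrt r}\int\ff{\mu_r(\d y)}{|x-y|^\bb}
\le\ff{CM}r\,Q_r .
\end{equation}

(e) \emph{The estimate of $Q$.} Suppose that $u:=r+R^2\le T$ and $|x-y|\le R$. We have
$$v_r(x)-v_r(y)=\E_{r,x}\big[v_u(X_u)-v_r(y)\big]+\E_{r,x}\int_r^uF_s(X_s)\,\d s .$$
By \eqref{S1}, $p_{r,u}(x,\cdot)\le CG_{u-r}(\cdot-x)$. Also
$\int_r^u\|\K_n*\mu_s\|_\infty^2\d s\le c_0^2\log\ff ur$. So Lemma \ref{L5} gives
$\int p_{r,u}(x,z)^2p_{r,u}(y,z)^{-1}\d z\le C(u/r)^{1/4}$. By Schwarz's inequality,
\begin{equation}\label{INC}
|v_r(x)-v_r(y)|^2\le C\Big(\ff ur\Big)^{\ff14}\E_{r,y}|v_u(X_u)-v_r(y)|^2
+2\,\E_{r,x}\Big|\int_r^uF_s(X_s)\,\d s\Big|^2 .
\end{equation}
Next, \eqref{FF} implies
$$\E\Big|\int_r^uF_s(X_s)\,\d s\Big|^2\le C\log\ff ur\int_r^uQ_s\,\d s .$$
Put $\mathfrak m(\d s)=\mathcal E(\d s)+Q_s\d s$. Since
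$V_u-V_r=Z_u-Z_r-\int_r^uF_s(X_s)\d s$, both expectations in \eqref{INC} have
$\mu_r$-integral at most $C(1+\log\ff ur)\,\mathfrak m((r,u])$. Integrate \eqref{INC} over
$\{|x-y|\le R\}$ and use \eqref{M1}. We find that the shell $\{R/2<|x-y|\le R\}$
contributes to $Q_r$ at most
$$CM\,\omega(r,R)\,(1+R^2/r)^{1/2}\,\mathfrak m((r,r+R^2]).$$

If $r+R^2>T$, we use $|v_r(x)-v_r(y)|^2\le2|v_r(x)|^2+2|v_r(y)|^2$ instead. The shell then
contributes at most $CM\omega(r,R)\sup_s\E|V_s|^2$. By Fubini's theorem,
\begin{equation}\label{QQ}
\int_0^TQ_r\,\d r\le CM\int_{(0,T]}\Sigma_1(s)\,\mathfrak m(\d s)
+CM\,\Sigma_2\sup_s\E|V_s|^2,
\end{equation}
where
\begin{align*}
\Sigma_1(s)&=\sum_{R^2\le T}\int_{(s-R^2)^+}^s\omega(r,R)(1+R^2/r)^{1/2}\,\d r,\\
\Sigma_2&=\sum_R\int_{(T-R^2)^+}^T\omega(r,R)\,\d r .
\end{align*}
Consider $\Sigma_1(s)$. If $R^2\le s/2$, then $r\ge s/2\ge R^2$, and the term is at most
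$C(R/\sqrt s)^{d-\bb}$. If $R^2>s/2$, the integrand is at most $CR^{-1}r^{-1/2}$, and the
term is at most $C\sqrt s/R$. Similarly, the terms of $\Sigma_2$ are at most
$C(R/\sqrt T)^{d-\bb}$ for $R^2\le T/2$, and at most $C(\sqrt T/R)^{3/2}$ otherwise. All
these series are geometric, so $\Sigma_1(s)+\Sigma_2\le C$.

Combining \eqref{QQ} with \eqref{EN} gives
$$\int_0^TQ_r\,\d r\le CM\Big(\E|V_T|^2+\int_0^TQ_r\,\d r\Big).$$
For small $M_*$ we conclude that $\int_0^TQ_r\d r\le CM\,\E|V_T|^2$. Then \eqref{EN} gives
\eqref{GOAL}, and the $\W_2$ estimate is proved.

(f) \emph{The entropy estimate.} Return to the kernel $\K$ and the solutions $\mu,\tm$, and
restart them at time $T/2$. The shifted drifts belong to $\D(\ff T2,\ff12,c_0)$. Let
$H(x)=c_\K|x|^{-\bb}$. By \eqref{M2},
$\|H*G_r*(\mu_{T/2}+\tm_{T/2})\|_\infty\le CT^{-1/2}$. So Proposition \ref{P} applies with
$\dd=0$ and $\aa=\ff12$, and its constant does not depend on $T$. Together with the $\W_2$
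estimate at time $T/2$, it gives
$$\Ent(\mu_T|\tm_T)\le\ff CT\,\W_2(\mu_{T/2},\tm_{T/2})^2\le\ff CT\,\W_2(\gg,\tg)^2 .
\qedhere$$
\end{proof}

\section{Proof of optimality}

All drifts below vanish for $t>1$.

\begin{proof}[Proof of Theorem \ref{T5}$(1)$]
We construct $b_t(x)$, independent of $\mu$, with $|b_t|\le t^\kk$. It satisfies {\bf(B)},
because $\|\cdot\|_{\dd,k*}$ is bounded below on $\P$. Fix $t=2^{-l}$, $l\ge0$. For an
integer $n$ to be chosen, let
$$u(x)={\rm Im}\prod_{j=1}^n\Big(1+\ff{\rm i}{\sqrt n}\cos(4^jx_1)\Big),\qquad f=\LL u .$$
Then $|u|\le\e^{1/2}$, and so $\|f\|_{\tilde W^{-\dd,k}}\le C$ because $\dd\ge1$. The
coefficient of $\cos(4^jx_1)$ in $u$ is $n^{-1/2}$. For $r\in(t/2,t]$ set
$b_r=r^\kk\,{\rm sgn}(\partial_1g_{t-r}*f)\,e_1$. By It\^o's formula,
$$\mu_t(f)=\mu_{t/2}(g_{t/2}*f)+\int_{t/2}^tr^\kk\mu_r\big(|\partial_1g_{t-r}*f|\big)\,\d r .$$
The first term is bounded by $\e^{1/2}\|\LL g_{t/2}\|_{L^1}$. By Aronson's Gaussian lower
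bound \cite{A}, $\mu_r\ge c(t,\gg)>0$ on $[0,2\pi]^d$ for $r\in[t/2,t]$, uniformly over
drifts bounded by $1$. Testing against $\sin(4^jx_1)$ gives
$$\int_{[0,2\pi]^d}|\partial_1g_s*f|\,\d x\ge c\,n^{-\ff12}16^j,\qquad
s\in[16^{-j},2\cdot16^{-j}],\ 1\le j\le n .$$
These intervals are disjoint, and they lie in $(0,t/2)$ for $j>j_0(t)$. Hence
$$\mu_t(f)\ge c(t,\gg)\,(n-j_0(t))\,n^{-1/2}-C(t),$$
whatever the drift before time $t/2$. For each $l$, choose $n$ so that
$\mu_t(f)\ge\e^{1/t}$.
\end{proof}

For the remaining parts, let $\lambda>0$ and
$$f_t=-\lambda\,t^{\kk+\ff{d+1-\sigma}2}\,\partial_1g_t,\qquad
H_t(z)=\sup_{|x|\le\sqrt t}|\LL^{-\dd}f_t|(x-z).$$
We have $|\partial_1g_v(x-z)|\le Cv^{-1/2}g_{2v}(z)$ for $|x|^2\le v$. Together with
\eqref{SUB} and $\dd<1$, this gives
\begin{equation}\label{FT}
\|f_t\|_{\tilde W^{-\dd,k}}\le\|H_t\|_{L^k}\le C\lambda t^\kk .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T5}$(2)$ and $(3)$]
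Let $b_t(x,\mu)=\mu(f_t)e_1$. It satisfies {\bf(A)} by \eqref{FT}. Put $a'=a$ if $a<\ff dk$,
which is automatic in (2). Otherwise choose $a'>a$ with $\sigma-a'(1-\ff1q)>1+2\kk$. Let
$U\in[0,1]$ satisfy $\mathbb P(U\le u)=u^{a'/2}$, with $U=0$ if $a'=0$. Let $Y$ be a standard
Gaussian vector, with $U,Y,W$ independent. For $\ell\ge0$ and bounded $\phi\ge0$ with
$\E\phi(U)^q\le1$, put
$$X_0=\sqrt U\,Y+\ell\phi(U)e_1 .$$
Let $\mathscr S$ be the set of the laws of these variables, and let $\gg$ correspond to
$\ell=0$. Since $\|g_t*\L_{X_0}\|_{m*}\le C\,\E(t+U)^{-\ff d{2m}}$, the functional $N_1$ is
bounded on $\mathscr S$. Also $\W_q(\L_{X_0},\gg)\le\ell$.

The process $X_t=X_0+W_t+z_te_1$ solves \eqref{E} if $z_{0+}=0$ and
$\dot z_t=A_\ell(t,z_t)$, where, for some $c=c(d)>0$,
$$A_\ell(t,z)=c\lambda\,t^{\kk+\ff{d+1-\sigma}2}\,
\E\bigg[\ff{z+\ell\phi(U)}{(2t+U)^{\ff d2+1}}
\exp\Big(-\ff{(z+\ell\phi(U))^2}{2(2t+U)}\Big)\bigg].$$
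By translation invariance, \eqref{S2} and Lemma \ref{L1}, every such process is a
$\mathscr C$-solution, and $|A_\ell(t,z)|\le Ct^{\kk-\eta/2}$. For $\ell=0$, the function
$z\equiv0$ is a solution.

For (2), restrict the expectation to $\{U\le t\}$. This gives
$A_0(t,\sqrt t)\ge c'\lambda t^{\kk-\eta/2}$. The right side exceeds $\ff1{2\sqrt t}$ on some
interval $(0,T]$ if $\eta>1+2\kk$, or if $\eta=1+2\kk$ and $\lambda$ is large. Solve
$\dot z=A_0(t,z)$ backward from any $z_T\in(0,\sqrt T)$. The solution stays in
$(0,\sqrt t)$, so $z_{0+}=0$. This yields infinitely many solutions.

For (3), note that $t^{\kk-\eta/2}$ is integrable and that $A_\ell(t,z)\ge0$ for $z\ge0$. By
Carath\'eodory's theorem there is a nonnegative nondecreasing solution $z$. By Theorem
\ref{T1}, it describes the unique solution of \eqref{E}. Comparing the masses of the half
space $\{x_1>0\}$, we get
$$\|P_t^*\L_{X_0}-P_t^*\gg\|_{var}\ge c\,(1\wedge z_t).$$
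If $z_t/\ell$ stays bounded along a sequence $\ell\to0$, then $z_r\to0$ for $r\le t$ along
that sequence. So in all cases Fatou's lemma gives
$$\liminf_{\ell\to0}\ff{z_t}\ell\ge c\,\E\big[\phi(U)I(U)\big],\qquad
I(u):=\int_{u\wedge t}^tr^{\kk-\ff{1+\sigma}2}\,\d r .$$
It remains to check that $I(U)\notin L^{q'}$, where $q'$ is conjugate to $q$. If $q=1$, then
$\sigma\ge1+2\kk$ and $I(u)\to\infty$ as $u\to0$. If $q>1$, then
$q'(\sigma-1-2\kk)\ge a'>0$, and $I(u)\ge cu^{-(\sigma-1-2\kk)/2}$ for small $u$. Hence
$\E I(U)^{q'}=\infty$. Taking the supremum over $\phi$ proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}$(4)$]
Now $f_t=-\lambda t^{d/2}\partial_1g_t$. Let
$b_t(x,\mu)=1_{\{|x|\le\sqrt t\}}\,\mu(f_t)e_1$. By \eqref{FT}, {\bf(B)} holds with
$K=C\lambda$. For small $\lambda$, Theorem \ref{T1}(1) applies with $T=1$. Since
$g_t(f_t)=0$, we have $P_t^*\dd_0=g_t$.

Let $\mu_t=P_t^*\dd_{\ell e_1}$ and $y_t=\mu_t(f_t)$, so that $|y_t|\le c_0t^{-1/2}$. By
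\eqref{MILD},
$$y_t=(g_t*f_t)(\ell e_1)+\int_0^ty_r\,
\mu_r\big(-\lambda t^{\ff d2}1_{B(0,\sqrt r)}\,\partial_1^2g_{2t-r}\big)\,\d r .$$
The first term is nonnegative, and it is at least $c\lambda\ell/t$ for $t\ge\ell^2$. The
function integrated against $\mu_r$ takes values in $[0,C\lambda/t]$, because
$r\le2t-r$. So the negative part of $y$ satisfies
$\sup_t\sqrt t\,y_t^-\le2C\lambda\sup_t\sqrt t\,y_t^-$. For small $\lambda$ it follows that
$y\ge0$, and then $y_t\ge c\lambda\ell/t$ for $t\ge\ell^2$.

For $r\ge4\ell^2$ we have $|X_r-W_r|\le\ell+2c_0\sqrt r\le\ff34\sqrt r$. Hence
$\mu_r(B(0,\sqrt r))\ge c$, and
$$\E\langle X_t,e_1\rangle=\ell+\int_0^ty_r\,\mu_r(B(0,\sqrt r))\,\d r
\ge c\lambda\ell\log\ff t{4\ell^2}.$$
Finally, the variational formula for the entropy, applied to linear functions, gives
$\Ent(\mu_t|g_t)\ge(\E\langle X_t,e_1\rangle)^2/(2t)$.
\end{proof}

\end{document}
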